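\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{problem*}{Problem}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\HH}[1]{\mathrm{H}_{#1}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frA}{\mathfrak{A}}

\title{On Generic Liftings of Huge Embeddings}
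\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Kunen and Foreman showed that, for $n=1$ and $n=2$, the cardinals $\kappa_0,\ldots,\kappa_n$ in the critical sequence of an $n$-huge embedding can be collapsed to $\aleph_1,\ldots,\aleph_{n+1}$ in such a way that the embedding lifts generically. Whether the same can be done for larger $n$ is known as the problem of ghost coordinates. We show that the answer is negative for every forcing. If a $3$-huge embedding lifts, then the extension has a limit cardinal of cofinality at least $\kappa_2$ between $\kappa_2$ and $\kappa_3$. If a $4$-huge embedding lifts, then it has a weakly Mahlo cardinal between $\kappa_3$ and $\kappa_4$. In particular, no rank-into-rank embedding lifts to a model in which the supremum of its critical sequence is $\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}

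Many of the strongest known reflection properties of small cardinals are obtained by a method of Kunen \cite{Kunen}. One starts with a large cardinal embedding, collapses the cardinals between the points of its critical sequence, and shows that the embedding can be extended to the resulting model after further forcing. The purpose of this paper is to determine how much closure of the embedding can be brought down to the $\aleph_n$'s in this way.

Throughout, $V$ denotes the model in which the cardinals have been made small, and $K$ denotes an arbitrary inner model of $\ZFC$, typically the ground model. We write $K_\gamma=K\cap V_\gamma$. The \emph{critical sequence} of an embedding $j$ is given by $\kappa_0=\crit(j)$ and $\kappa_{i+1}=j(\kappa_i)$. An \emph{$n$-huge embedding of $K$} is a non-trivial elementary embedding $\map{j}{K}{M}$, defined in $K$, such that $M$ is closed under $\kappa_n$-sequences in $K$. A \emph{rank-into-rank embedding of $K$} is a non-trivial elementary embedding $\map{j}{K_\lambda}{K_\lambda}$ in $K$, where $\lambda$ is the supremum of the critical sequence of $j$.

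\begin{definition}\label{definition:Lifts}
 \begin{enumerate}
  \item An $n$-huge embedding of $K$ \emph{lifts to $V$} if, in some outer model of $V$, it extends to an elementary embedding of $V$ into a transitive class.
  \item A rank-into-rank embedding $\map{j}{K_\lambda}{K_\lambda}$ \emph{lifts to $V$} if $\lambda$ is a cardinal in $V$ and, in some outer model of $V$, the map $j$ extends to an elementary embedding of $\HH{\lambda}^V$ into a transitive set.
 \end{enumerate}
\end{definition}

If an $n$-huge embedding lifts to a model in which $\kappa_i=\aleph_{i+1}$ for all $i\leq n$, then this model satisfies the Chang's conjecture
$$(\aleph_{n+1},\ldots,\aleph_1) ~ \twoheadrightarrow ~ (\aleph_n,\ldots,\aleph_0).$$
Such models are known in two cases:
\begin{itemize}
 \item For $n=1$, Kunen \cite{Kunen} constructed one in order to obtain a saturated ideal on $\omega_1$.
 \item For $n=2$, the construction is due to Foreman \cite{Foreman82}. Eskew and Shioya \cite{EskewShioya} simplified it with the help of Shioya's Easton collapse \cite{Shioya}.
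\end{itemize}
In both cases, the image of the forcing has to absorb the forcing itself. For this reason, the forcing must contain copies of collapses that are computed in intermediate models, and master conditions are needed for these copies as well. For $n=3$, no way to meet both demands has been found. This difficulty, which is present since \cite{Foreman82}, is Foreman's problem of \emph{ghost coordinates} (see \cite{ForemanHandbook} for the background).

\begin{problem*}
 Let $n\geq 3$. Can an $n$-huge embedding lift to a forcing extension in which $\kappa_i=\aleph_{i+1}$ holds for all $i\leq n$, or at least $\kappa_n<\aleph_\omega$?
\end{problem*}

The problem also has an infinite version, in which the critical sequence of a rank-into-rank embedding is to become cofinal in $\aleph_\omega$. It is motivated by Silver's observation that suitable generic embeddings of this kind make $\aleph_\omega$ a J\'onsson cardinal (see \cite{ForemanHandbook}), and by the generic form of the axiom I0 studied by Dimonte \cite{Dimonte}.

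We answer all of these versions in the negative. The following results hold for every pair of models $K\subseteq V$, and so they make no assumption on the forcing used:

\begin{itemize}
 \item If a $3$-huge embedding of $K$ lifts to $V$, then some $K$-inaccessible ordinal in the interval $(\kappa_2,\kappa_3)$ is a limit cardinal of cofinality at least $\kappa_2$ in $V$. In particular, we have $\kappa_3>\aleph_{\kappa_2}$ (Theorem \ref{theorem:Three}). By Foreman's theorem, there is no such restriction for $2$-huge embeddings.

 \item If a $4$-huge embedding of $K$ lifts to $V$, then the interval $(\kappa_3,\kappa_4)$ contains a cardinal that is weakly Mahlo in $V$ (Theorem \ref{theorem:Four}).

 \item If a rank-into-rank embedding $\map{j}{K_\lambda}{K_\lambda}$ lifts to $V$, then $\lambda$ is a limit of weakly Mahlo cardinals in $V$ (Theorem \ref{theorem:RankIntoRank}).

 \item The first two conclusions already hold if all elements of the normal ultrafilter derived from the embedding are stationary in $V$ (Proposition \ref{proposition:Persistent}).
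\end{itemize}

The last statement also limits the reverse direction, in which one obtains huge cardinals in inner models from normal ideals on small cardinals whose restrictions to these models are prime, as Foreman does in \cite{ForemanSmoke}. No normal ultrafilter witnessing $3$-hugeness can arise in this way below $\aleph_\omega$. We stress that our theorems concern embeddings and stationary sets that come from an inner model. They do not decide whether $(\aleph_4,\aleph_3,\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_3,\aleph_2,\aleph_1,\aleph_0)$ itself is consistent.

The closest earlier limitations known to us are due to Woodin and Eskew (see \cite{ForemanHandbook} and \cite{Eskew}). They refute certain generic hugeness assumptions in which the forcing that adds the embedding is prescribed to be a minimal collapse. Our results allow arbitrary forcings and arbitrary gaps between the points of the critical sequence.

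The proofs resemble arguments in the work of Ben-Neria and L\"ucke \cite{BL} on $\Sigma_1$-definable closed unbounded sets. In {\cite[Section 5]{BL}}, they compare two extensions of one ground model that have different cardinals. The absorption property of Easton collapses places one extension inside the other, and then $\Sigma_1$-statements about ordinals pass from the smaller model to the larger one. In {\cite[Section 4]{BL}}, the same upwards absoluteness shows that simply definable sets of ordinals are closed under elementary embeddings. We observe that a lifted huge embedding produces such pairs of models on its own, whatever the forcing. They are the transitive collapses of elementary submodels. Since singularity is a $\Sigma_1$-property, the inaccessible cardinals of $K$ that remain regular in these models are closed under the relevant embeddings, and this prevents the collapse of too many cardinals. For a single model, this argument yields one cardinal between $\kappa_2$ and $\kappa_3$. The main step of the paper extends it to all members of a family of models at once, including those that lie outside the range of the embedding.

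In Section \ref{section:Prelim}, we reduce the lifting of embeddings to the stationarity of certain sets from $K$, and we derive covering properties from it. Section \ref{section:Ghosts} contains the closure theorem for families of models. The main results are proved in Section \ref{section:Main}, and Section \ref{section:Open} lists some remaining questions.

\section{Preliminaries about persistent sequences}\label{section:Prelim}

Unless another model is specified, cardinalities, cofinalities and stationarity are computed in $V$.

\subsection{Stationary sets of ground model embeddings}

We first isolate the only consequence of a lifting that our arguments use.

\begin{definition}\label{definition:Persistent}
 Let $n\geq 1$ and let $\vec{\kappa}=\langle\kappa_0,\ldots,\kappa_n\rangle$ be a strictly increasing sequence of ordinals that are inaccessible in $K$.
 \begin{enumerate}
  \item We let $E(\vec{\kappa})$ denote the set of all elementary embeddings $\map{\pi}{K_{\kappa_{n-1}}}{K_{\kappa_n}}$ in $K$ that have a critical point, send it to $\kappa_0$, and satisfy $\pi(\kappa_i)=\kappa_{i+1}$ for all $i<n-1$.
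  \item The sequence $\vec{\kappa}$ is \emph{persistent} if for every structure $\frA$ with domain $K_{\kappa_n}$ in a countable language, there is $\pi\in E(\vec{\kappa})$ with $\ran(\pi)\prec\frA$.
 \end{enumerate}
\end{definition}

Note that $E(\vec{\kappa})$ is an element of $K$, while $\frA$ ranges over structures in $V$. Since $\kappa_n$ is inaccessible in $K$, we have $E(\vec{\kappa})\subseteq K_{\kappa_n}$. Moreover, every $\pi\in E(\vec{\kappa})$ satisfies $\ran(\pi)\cap\kappa_0=\crit(\pi)$.

\begin{proposition}\label{proposition:Persistent}
 Let $n\geq 1$, let $j$ be an $n$-huge or a rank-into-rank embedding of $K$, and let $\vec{\kappa}=\langle\kappa_0,\ldots,\kappa_n\rangle$ be the corresponding initial segment of its critical sequence. Each of the following statements implies that $\vec{\kappa}$ is persistent:
 \begin{enumerate}
  \item The embedding $j$ lifts to $V$.
  \item Every subset $A$ of $\mathcal{P}(\kappa_n)^K$ in $K$ with $j[\kappa_n]\in j(A)$ is stationary in $V$.
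 \end{enumerate}
\end{proposition}

\begin{proof}
 Set $e=j\restriction K_{\kappa_n}$. Under either assumption on $j$, the ordinals $\kappa_0,\ldots,\kappa_n$ are inaccessible in $K$, we have $j(K_{\kappa_{n-1}})=K_{\kappa_n}$, and $e$ belongs to the target model of $j$. The map $\map{e}{K_{\kappa_n}}{j(K_{\kappa_n})}$ is elementary, it sends its critical point to $j(\kappa_0)$, and it sends $j(\kappa_i)$ to $j(\kappa_{i+1})$ for all $i<n-1$. Hence, we have $e\in j(E(\vec{\kappa}))$.

 Assume that $j_*$ extends $j$ as in Definition \ref{definition:Lifts}, and let $\frA$ be a structure with domain $K_{\kappa_n}$ in a countable language. Then $e\in j_*(E(\vec{\kappa}))$ and $\ran(e)\prec j_*(\frA)$. By the elementarity of $j_*$, there is $\pi\in E(\vec{\kappa})$ with $\ran(\pi)\prec\frA$.

 For the second implication, fix a bijection $\map{g}{\kappa_n}{K_{\kappa_n}}$ in $K$ and set $$A ~ = ~ \Set{g^{-1}[\ran(\pi)]}{\pi\in E(\vec{\kappa})}.$$ Since $j(g)[j[\kappa_n]]=\ran(e)$, we have $j[\kappa_n]\in j(A)$. The stationarity of $A$ is equivalent to the persistence of $\vec{\kappa}$.
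\end{proof}

From now on, $\chi$ denotes a regular cardinal above all terms of the sequences under consideration.

\begin{definition}
 Given $\vec{\kappa}$ as in Definition \ref{definition:Persistent}, a \emph{reflection of $\vec{\kappa}$} is an elementary embedding $\map{\sigma}{N}{\HH{\chi}}$ such that $N\in\HH{\chi}$ is transitive, $K_{\kappa_{n-1}}\in N$, $\sigma(K_{\kappa_{n-1}})=K_{\kappa_n}$ and $\sigma\restriction K_{\kappa_{n-1}}\in E(\vec{\kappa})$.
\end{definition}

Such an embedding satisfies $\sigma(\kappa_i)=\kappa_{i+1}$ and $\sigma(K_{\kappa_i})=K_{\kappa_{i+1}}$ for all $i<n$. An ordinal $\beta<\kappa_{n-1}$ is inaccessible in $K$ if and only if $\sigma(\beta)$ is. In particular, the critical point of $\sigma$ is inaccessible in $K$.

\begin{lemma}\label{lemma:Reflections}
 If $\vec{\kappa}$ is persistent, then every element of $\HH{\chi}$ lies in the range of a reflection of $\vec{\kappa}$.
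\end{lemma}

\begin{proof}
 Fix $p\in\HH{\chi}$ and a countable set of Skolem functions for $\langle\HH{\chi},\in,p,K_{\kappa_n}\rangle$ that is closed under composition. By persistence, there is $\pi\in E(\vec{\kappa})$ such that the closure $X$ of $\ran(\pi)$ under these functions satisfies $X\cap K_{\kappa_n}=\ran(\pi)$. Let $\sigma$ be the inverse of the transitive collapse of $X$. Since $\pi^{-1}$ is the transitive collapse of $X\cap K_{\kappa_n}$, we have $\sigma(K_{\kappa_{n-1}})=K_{\kappa_n}$ and $\sigma\restriction K_{\kappa_{n-1}}=\pi$.
\end{proof}

\subsection{Shifting and covering}

The domain of a reflection contains the embeddings that witness the persistence of shorter sequences. This allows us to move the critical point one level up.

\begin{lemma}\label{lemma:Shift}
 If $n\geq 2$ and $\langle\kappa_0,\ldots,\kappa_n\rangle$ is persistent, then both $\langle\kappa_0,\ldots,\kappa_{n-1}\rangle$ and $\langle\kappa_1,\ldots,\kappa_n\rangle$ are persistent.
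\end{lemma}

\begin{proof}
 If $\pi\in E(\kappa_0,\ldots,\kappa_n)$, then $\pi\restriction K_{\kappa_{n-2}}$ is an element of $E(\kappa_0,\ldots,\kappa_{n-1})$ with range $\ran(\pi)\cap K_{\kappa_{n-1}}$. This proves the first statement.

 Now, let $\frA$ be a structure with domain $K_{\kappa_n}$ in a countable language. Pick a reflection $\map{\sigma}{N}{\HH{\chi}}$ of $\langle\kappa_0,\ldots,\kappa_n\rangle$ and $\bar{\frA}\in N$ with $\sigma(\bar{\frA})=\frA$. Then $\bar{\frA}$ has domain $K_{\kappa_{n-1}}$, and the first statement yields $\pi\in E(\kappa_0,\ldots,\kappa_{n-1})$ with $\ran(\pi)\prec\bar{\frA}$. Since $\pi\in K_{\kappa_{n-1}}\subseteq N$, we can apply $\sigma$ to it. The result $\sigma(\pi)\in K_{\kappa_n}$ is an elementary embedding of $K_{\kappa_{n-1}}$ into $K_{\kappa_n}$ that sends its critical point to $\kappa_1$ and sends $\kappa_{i+1}$ to $\kappa_{i+2}$ for all $i<n-2$. Hence, we have $\sigma(\pi)\in E(\kappa_1,\ldots,\kappa_n)$ and $\ran(\sigma(\pi))\prec\frA$.
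\end{proof}

It follows that every block of at least two consecutive terms of a persistent sequence is persistent. The next lemma therefore applies to each pair of neighbouring terms.

\begin{lemma}\label{lemma:Covering}
 If $\langle\mu,\nu\rangle$ is persistent, then the following statements hold:
 \begin{enumerate}
  \item\label{item:Cover1} The ordinal $\mu$ is a regular cardinal.
  \item\label{item:Cover2} Every subset of $\nu$ of cardinality less than $\mu$ is contained in a subset of $\nu$ that belongs to $K_\nu$ and has order type less than $\mu$.
  \item\label{item:Cover3} Every ordinal in $[\mu,\nu)$ that is regular in $K$ has cofinality at least $\mu$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Fix $\gamma<\mu$ and $\map{f}{\gamma}{\nu}$. Pick $\pi\in E(\mu,\nu)$ whose range contains $\gamma$ and is closed under $f$. Then $\gamma<\crit(\pi)$ and hence $\ran(f)\subseteq\ran(\pi)$. If $\ran(f)\subseteq\mu$, then it follows that $\ran(f)\subseteq\crit(\pi)<\mu$. This proves \eqref{item:Cover1}. For arbitrary $f$, we can now find $\eta<\mu$ with $\pi^{-1}[\ran(f)]\subseteq\eta$, and $\pi[\eta]$ covers $\ran(f)$ as required in \eqref{item:Cover2}. Statement \eqref{item:Cover3} follows from \eqref{item:Cover2}.
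\end{proof}

\section{Regular cardinals in ghost models}\label{section:Ghosts}

In this section, we fix a persistent sequence $\langle\kappa_0,\kappa_1,\kappa_2\rangle$. The following notion abstracts from the intermediate models in the constructions of Kunen and Foreman.

\begin{definition}
 A \emph{ghost} is a transitive model $G\in\HH{\chi}$ of $\ZFC^-$ with $K_{\kappa_2}\in G$.
\end{definition}

If $\sigma$ is a reflection of $\langle\kappa_0,\kappa_1,\kappa_2\rangle$, then $\sigma\restriction K_{\kappa_1}$ belongs to $K_{\kappa_2}$, and therefore to every ghost. We will use this fact to prove the following closure property.

\begin{theorem}\label{theorem:Closure}
 Let $\calG$ be a set of fewer than $\kappa_1$ ghosts, let $\sigma$ be a reflection of $\langle\kappa_0,\kappa_1,\kappa_2\rangle$ with $\calG\in\ran(\sigma)$, and let $\beta\in(\kappa_0,\kappa_1)$ be inaccessible in $K$. If $G\in\calG$ and $\beta$ is regular in $G$, then $\sigma(\beta)$ is regular in $G$.
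\end{theorem}

We start with ghosts that lie in the range of $\sigma$. Such a ghost absorbs its own preimage.

\begin{lemma}\label{lemma:Absorption}
 Let $\sigma$ be a reflection of $\langle\kappa_0,\kappa_1,\kappa_2\rangle$ and let $G=\sigma(\bar{G})$ be a ghost. Then every subset of $K_{\kappa_1}$ in $\bar{G}$ is an element of $G$. In particular, if $\beta<\kappa_1$ is regular in $G$, then so is $\sigma(\beta)$.
\end{lemma}

\begin{proof}
 Set $\pi=\sigma\restriction K_{\kappa_1}\in G$. If $x\in\bar{G}$ is a subset of $K_{\kappa_1}$, then $\sigma(x)\in G$ and $x=\pi^{-1}[\sigma(x)]\in G$. Now, if $\sigma(\beta)$ is not regular in $G$, then $\bar{G}$ contains a cofinal map from a smaller ordinal into $\beta$, and this map belongs to $G$.
\end{proof}

This already rules out consecutive cardinals.

\begin{corollary}
 If $\langle\kappa_0,\kappa_1,\kappa_2,\kappa_3\rangle$ is persistent, then there is a regular cardinal in the interval $(\kappa_2,\kappa_3)$.
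\end{corollary}

\begin{proof}
 By Lemmas \ref{lemma:Reflections} and \ref{lemma:Shift}, there is a reflection $\map{\rho}{G}{\HH{\chi}}$ of $\langle\kappa_1,\kappa_2,\kappa_3\rangle$ with $\kappa_0\in\ran(\rho)$. Then $G$ is a ghost. The ordinal $\beta=\crit(\rho)\in(\kappa_0,\kappa_1)$ is regular in $G$, because $\rho(\beta)=\kappa_1$ is regular. Pick a reflection $\sigma$ of $\langle\kappa_0,\kappa_1,\kappa_2\rangle$ with $G\in\ran(\sigma)$. By Lemma \ref{lemma:Absorption}, the ordinal $\sigma(\beta)\in(\kappa_1,\kappa_2)$ is regular in $G$. Hence, $\rho(\sigma(\beta))$ is a regular cardinal in $(\kappa_2,\kappa_3)$.
\end{proof}

A ghost outside the range of $\sigma$ has no preimage to absorb. In this case, we use sets from $K$ to pull a singularizing function back to $\beta$.

\begin{proof}[Proof of Theorem \ref{theorem:Closure}]
 Let $N$ be the domain of $\sigma$ and set $\pi=\sigma\restriction K_{\kappa_1}$. The set $$\calF ~ = ~ \Set{H\in\calG}{\text{$\sigma(\beta)$ is singular in $H$}}$$ is definable from elements of $\ran(\sigma)$, so there is $\bar{\calF}\in N$ with $\sigma(\bar{\calF})=\calF$. We fix $G\in\calF$ and show that $\beta$ is singular in $G$.

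 By elementarity, $\bar{\calF}$ has cardinality less than $\kappa_0$ in $N$, and $\beta$ is singular in each of its elements. If we pull Lemma \ref{lemma:Covering} for $\langle\kappa_1,\kappa_2\rangle$ back to $N$, then we obtain the following statement:
 \begin{enumerate}
  \item[$(*)$] If $a\in N$ is a subset of $\kappa_1$ that has cardinality less than $\kappa_0$ in $N$, then $a$ is contained in a set of ordinals in $K_{\kappa_1}$ of order type less than $\kappa_0$.
 \end{enumerate}
 Since $\beta>\kappa_0$ is regular in $K$, every such set $a$ with $a\subseteq\beta$ is bounded in $\beta$.

 In $N$, choose a sequence $\vec{c}=\seq{c_H}{H\in\bar{\calF}}$ such that $c_H\in H$ is a strictly increasing cofinal map from $\tau_H=\cof^H(\beta)<\beta$ into $\beta$. By $(*)$, there is $\xi<\beta$ with $\tau_H\leq\xi$ for all $H\in\bar{\calF}$. Let $S$ be the set of all subsets of $\xi$ in $K$ of order type less than $\kappa_0$. As $\beta$ is inaccessible in $K$, there is a bijection in $K_{\kappa_1}$ between $S$ and an ordinal less than $\beta$. In particular, $S$ is an element of $G$ and has cardinality less than $\beta$ there.

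 Set $c=\sigma(\vec{c})(G)$ and $\tau=\cof^G(\pi(\beta))$. Then $c\in G$ is a strictly increasing cofinal map from $\tau$ into $\pi(\beta)$. The ordinal $\pi(\beta)\in(\kappa_1,\kappa_2)$ is regular in $K$, and so Lemma \ref{lemma:Covering} shows that $\tau\geq\cof(\pi(\beta))\geq\kappa_1$. Given $s\in S$, the set $\pi(s)$ belongs to $G$ and has order type less than $\kappa_1$. Since $\tau$ is regular in $G$, it follows that $\pi(s)\cap\tau$ is bounded in $\tau$. We can therefore define $$h(s) ~ = ~ c(\sup(\pi(s)\cap\tau))$$ for all $s\in S$. The function $h$ is an element of $G$, because $c$, $\pi$ and $S$ are.

 \begin{claim*}
  For every $s\in S$, there is $\gamma<\beta$ with $h(s)<\pi(\gamma)$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  The set $$\Set{c_H(\sup(s\cap\tau_H))}{H\in\bar{\calF}, ~ \sup(s\cap\tau_H)<\tau_H}$$ belongs to $N$ and has cardinality less than $\kappa_0$ there. By $(*)$, it is a subset of some $\gamma<\beta$. Its image under $\sigma$ contains $h(s)$ and is a subset of $\pi(\gamma)$.
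 \end{proof}

 \begin{claim*}
  For every $\gamma<\beta$, there is $s\in S$ with $\pi(\gamma)\leq h(s)$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Let $f\in N$ be the function that sends $H\in\bar{\calF}$ to the least $\iota<\tau_H$ with $c_H(\iota)\geq\gamma$. Then $\ran(f)\subseteq\xi$, and $(*)$ yields $s\in S$ with $\ran(f)\subseteq s$. By elementarity, the ordinal $\iota=\sigma(f)(G)$ is an element of $\pi(s)\cap\tau$ with $c(\iota)\geq\pi(\gamma)$. Since $c$ is increasing, we get $h(s)\geq\pi(\gamma)$.
 \end{proof}

 By the first claim, we can define a function $\map{g}{S}{\beta}$ in $G$ by letting $g(s)$ be the least $\gamma$ with $h(s)<\pi(\gamma)$. The second claim shows that the range of $g$ is unbounded in $\beta$. Hence, $\beta$ is singular in $G$.
\end{proof}

\section{Large cardinals between the critical points}\label{section:Main}

We will apply Theorem \ref{theorem:Closure} to the families of models given by the next lemma.

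\begin{lemma}\label{lemma:ManyGhosts}
 Let $n\geq 3$ and let $\langle\kappa_0,\ldots,\kappa_n\rangle$ be persistent. Then there is a stationary subset $B$ of $\kappa_1$ and a sequence $\seq{\map{\rho_\beta}{G_\beta}{\HH{\chi}}}{\beta\in B}$ of reflections of $\langle\kappa_1,\ldots,\kappa_n\rangle$ such that every $\beta\in B$ is greater than $\kappa_0$, inaccessible in $K$ and regular in $G_\beta$.
\end{lemma}

\begin{proof}
 The sequence $\langle\kappa_1,\ldots,\kappa_n\rangle$ is persistent by Lemma \ref{lemma:Shift}, and $\kappa_1$ is regular by Lemma \ref{lemma:Covering}. Let $B$ be the set of all $\beta>\kappa_0$ that are critical points of reflections of this sequence, and choose such a reflection $\rho_\beta$ for each $\beta\in B$. Since $\rho_\beta(\beta)=\kappa_1$, the ordinal $\beta$ is inaccessible in $K$ and regular in the domain of $\rho_\beta$. If $C$ is closed unbounded in $\kappa_1$, then Lemma \ref{lemma:Reflections} yields a reflection with $\langle C,\kappa_0\rangle$ in its range, and its critical point lies in $B\cap C$.
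\end{proof}

\subsection{\texorpdfstring{$3$}{3}-huge embeddings}

The following result solves the problem stated in Section \ref{section:Intro}.

\begin{theorem}\label{theorem:Three}
 Assume that $\langle\kappa_0,\kappa_1,\kappa_2,\kappa_3\rangle$ is persistent. Then there is a limit cardinal $\zeta\in(\kappa_2,\kappa_3)$ that is inaccessible in $K$ and has cofinality at least $\kappa_2$. In particular, if $n\geq 3$ and an $n$-huge embedding of $K$ lifts to $V$, then its critical sequence satisfies $\kappa_3>\aleph_{\kappa_2}$.
\end{theorem}

\begin{proof}
 Let $B$ and $\seq{\map{\rho_\beta}{G_\beta}{\HH{\chi}}}{\beta\in B}$ be given by Lemma \ref{lemma:ManyGhosts}. Then each $G_\beta$ is a ghost. Since $B$ is stationary, it contains one of its limit points $\delta$. Set $\calG=\Set{G_\beta}{\beta\in B\cap\delta}$, and let $R$ be the set of all ordinals below $\kappa_2$ that are regular in some element of $\calG$.

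 Pick a reflection $\sigma$ of $\langle\kappa_0,\kappa_1,\kappa_2\rangle$ with $\calG\in\ran(\sigma)$. Then $R=\sigma(\bar{R})$ for some $\bar{R}$. Theorem \ref{theorem:Closure} shows that $\sigma(\beta)\in R$ holds for all $\beta\in B\cap\delta$. Hence, we have $B\cap\delta\subseteq\bar{R}$, and $\bar{R}\cap\delta$ is unbounded in $\delta$. By elementarity, $R\cap\sigma(\delta)$ is unbounded in $\sigma(\delta)$.

 The ordinal $\sigma(\delta)\in(\kappa_1,\kappa_2)$ is inaccessible in $K$. By Lemma \ref{lemma:Covering}, its cofinality is at least $\kappa_1$, and hence greater than the cardinality of $\calG$. So there is a single $\beta\in B\cap\delta$ such that $\sigma(\delta)$ is a limit of regular cardinals in $G_\beta$. It follows that $\zeta=\rho_\beta(\sigma(\delta))$ is a limit cardinal in $(\kappa_2,\kappa_3)$ that is inaccessible in $K$. An application of Lemma \ref{lemma:Covering} to $\langle\kappa_2,\kappa_3\rangle$ shows that $\cof(\zeta)\geq\kappa_2$, and therefore $\zeta\geq\aleph_{\kappa_2}$.

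 The last statement now follows from Proposition \ref{proposition:Persistent} and Lemma \ref{lemma:Shift}.
\end{proof}

\subsection{\texorpdfstring{$4$}{4}-huge embeddings}

With one more level, the whole family of ghosts can be placed inside a model in which its index set is stationary. We can then replace unboundedness by stationarity in the above argument. Recall that a regular uncountable cardinal is \emph{weakly Mahlo} if the regular cardinals below it form a stationary set.

\begin{theorem}\label{theorem:Four}
 Assume that $\langle\kappa_0,\ldots,\kappa_4\rangle$ is persistent. Then there is a weakly Mahlo cardinal in the interval $(\kappa_3,\kappa_4)$. In particular, this holds for the critical sequence of every $4$-huge embedding of $K$ that lifts to $V$.
\end{theorem}

\begin{proof}
 Let $B$ and $\seq{\map{\rho_\beta}{G_\beta}{\HH{\chi}}}{\beta\in B}$ be given by Lemma \ref{lemma:ManyGhosts} for $n=4$. Then $K_{\kappa_3}\in G_\beta$ holds for all $\beta\in B$. Pick a reflection $\map{\rho}{P}{\HH{\chi}}$ of $\langle\kappa_1,\kappa_2,\kappa_3\rangle$ whose range contains $\kappa_0$ and $\seq{G_\beta}{\beta\in B}$. Set $\delta=\crit(\rho)\in(\kappa_0,\kappa_1)$ and $I=B\cap\delta$. Then $\rho(I)=B$, and the preimage of $\seq{G_\beta}{\beta\in B}$ under $\rho$ is a sequence $\vec{H}=\seq{H_\beta}{\beta\in I}\in P$. By elementarity, the following statements hold:
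 \begin{itemize}
  \item In $P$, the ordinal $\delta$ is regular and $I$ is a stationary subset of $\delta$.
  \item If $\beta\in I$, then $H_\beta$ is a ghost, $\beta$ is regular in $H_\beta$, and $\rho(H_\beta)=G_\beta$.
 \end{itemize}

 Now, pick a reflection $\sigma$ of $\langle\kappa_0,\kappa_1,\kappa_2\rangle$ with $\vec{H}\in\ran(\sigma)$. Set $\pi=\sigma\restriction K_{\kappa_1}$ and $J=I\cap\ran(\pi)$. Given $\eta\in J$, define $$T_\eta ~ = ~ \Set{\beta\in I}{\text{$\pi(\beta)$ is regular in $H_\eta$}}.$$ Since $\pi\in K_{\kappa_2}\subseteq P$, the sequence $\seq{T_\eta}{\eta\in J}$ is an element of $P$.

 \begin{claim*}
  There is $\eta\in J$ such that $T_\eta$ is a stationary subset of $\delta$ in $P$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Fix $\beta\in I$. By Theorem \ref{theorem:Closure}, the ordinal $\pi(\beta)$ is regular in $H_\beta$. The least $\eta\in I$ such that $\pi(\beta)$ is regular in $H_\eta$ is definable from $\vec{H}$ and $\pi(\beta)$. Hence, it lies in the range of $\sigma$, and therefore in $J$. This shows that $I=\bigcup_{\eta\in J}T_\eta$. Since $\pi^{-1}$ maps $J$ injectively into $\kappa_0$, the set $J$ has cardinality less than $\delta$ in $P$, and the claim follows.
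 \end{proof}

 Fix such an ordinal $\eta$. Then there is $\bar{H}$ with $\sigma(\bar{H})=H_\eta$. By elementarity, all elements of $T_\eta$ are regular in $\bar{H}$. Moreover, Lemma \ref{lemma:Absorption} shows that every subset of $K_{\kappa_1}$ in $\bar{H}$ belongs to $H_\eta\subseteq P$. Hence, $\delta$ is regular in $\bar{H}$, and every closed unbounded subset of $\delta$ in $\bar{H}$ meets $T_\eta$. This means that $\delta$ is weakly Mahlo in $\bar{H}$.

 It remains to apply the three embeddings in turn. The ordinal $\sigma(\delta)\in(\kappa_1,\kappa_2)$ is weakly Mahlo in $H_\eta$. Therefore, $\rho(\sigma(\delta))\in(\kappa_2,\kappa_3)$ is weakly Mahlo in $G_\eta$. Finally, $\rho_\eta(\rho(\sigma(\delta)))\in(\kappa_3,\kappa_4)$ is weakly Mahlo in $\HH{\chi}$, and hence in $V$. The last statement of the theorem follows from Proposition \ref{proposition:Persistent}.
\end{proof}

\subsection{Rank-into-rank embeddings}

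We end with the infinite version of the problem. The second assumption below says that the J\'onsson property of $\lambda$ is witnessed by rank-into-rank embeddings of $K$. It does not require any single embedding to lift.

\begin{theorem}\label{theorem:RankIntoRank}
 Each of the following statements implies that $\lambda$ is a limit of weakly Mahlo cardinals:
 \begin{enumerate}
  \item Some rank-into-rank embedding $\map{j}{K_\lambda}{K_\lambda}$ of $K$ lifts to $V$.
  \item The ranges of the rank-into-rank embeddings $\map{k}{K_\lambda}{K_\lambda}$ of $K$ form a stationary subset of $\mathcal{P}(K_\lambda)$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Fix $\gamma<\lambda$. By Lemma \ref{lemma:Shift} and Theorem \ref{theorem:Four}, it suffices to find a persistent sequence of ordinals below $\lambda$ that has at least five terms above $\gamma$. In the first case, Proposition \ref{proposition:Persistent} shows that every sufficiently long initial segment of the critical sequence of $j$ is such a sequence.

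 In the second case, let $\seq{\kappa^k_i}{i<\omega}$ denote the critical sequence of an embedding $k$ as in the statement, and let $m(k)\geq 1$ be minimal with $\kappa^k_{m(k)}>\gamma$. The sequence $\langle\kappa^k_1,\ldots,\kappa^k_{m(k)+4}\rangle$ is an element of $\ran(k)$, and $k$ is determined by its range. By Fodor's Lemma, this sequence has a constant value $\vec{\kappa}=\langle\kappa_1,\ldots,\kappa_{m+4}\rangle$ on a stationary set of ranges. For each of the corresponding embeddings $k$, the map $k\restriction K_{\kappa_{m+3}}$ is an element of $E(\vec{\kappa})$ with range $\ran(k)\cap K_{\kappa_{m+4}}$. Hence, $\vec{\kappa}$ is persistent.
\end{proof}

\section{Open Problems}\label{section:Open}

Our proofs use that the domain of one reflection contains the restrictions of other reflections. The transitive collapses of arbitrary witnesses to a Chang's conjecture need not be related in this way. The following question of Foreman is therefore not answered here. By Theorem \ref{theorem:Three}, a positive answer cannot come from lifting a $3$-huge embedding.

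\begin{question}
 Is $(\aleph_4,\aleph_3,\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_3,\aleph_2,\aleph_1,\aleph_0)$ consistent?
\end{question}

If every cardinal of $V$ that is regular in $K$ is also regular in $V$, then the cardinal $\zeta$ in Theorem \ref{theorem:Three} is weakly inaccessible. We do not know whether this can be avoided by changing cofinalities.

\begin{question}
 Assume that a $3$-huge embedding of $K$ lifts to $V$. Is there a weakly inaccessible cardinal in the interval $(\kappa_2,\kappa_3)$?
\end{question}

Finally, our results produce large cardinals between the points of the critical sequence, but they do not show that these points themselves remain large.

\begin{question}
 Can a rank-into-rank embedding lift to a model in which all points of its critical sequence are successor cardinals?
\end{question}

\begin{thebibliography}{9}

\bibitem{BL}
O.~Ben-Neria and P.~L\"ucke, \emph{On $\Sigma_1$-definable closed unbounded sets}, arXiv preprint, 2023.

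\bibitem{Dimonte}
V.~Dimonte, \emph{Generic I0 at $\aleph_\omega$}, Math. Log. Q. \textbf{64} (2018), 118--132.

\bibitem{Eskew}
M.~Eskew, \emph{Generic large cardinals as axioms}, Rev. Symb. Log. \textbf{13} (2020), 375--387.

\bibitem{EskewShioya}
M.~Eskew and M.~Shioya, \emph{Chang's Conjectures and Easton collapses}, arXiv preprint, 2024.

\bibitem{Foreman82}
M.~Foreman, \emph{Large cardinals and strong model theoretic transfer properties}, Trans. Amer. Math. Soc. \textbf{272} (1982), 427--463.

\bibitem{ForemanSmoke}
M.~Foreman, \emph{Smoke and mirrors: combinatorial properties of small cardinals equiconsistent with huge cardinals}, Adv. Math. \textbf{222} (2009), 565--595.

\bibitem{ForemanHandbook}
M.~Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, Dordrecht, 2010, 885--1147.

\bibitem{Kunen}
K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

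\bibitem{Shioya}
M.~Shioya, \emph{Easton collapses and a strongly saturated filter}, Arch. Math. Logic \textbf{59} (2020), 1027--1036.

\end{thebibliography}

\end{document}
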